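\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cen}{Cen}
\newcommand{\agl}{\mathrm{AGL}(1,\mathbb F_p)}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
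\title[Simple sharply 2-transitive groups of bounded exponent]{Finitely generated simple sharply 2-transitive groups of bounded exponent in every large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large enough prime $p$ and every multiple $e$ of $p(p-1)$, we construct $2^{\aleph_0}$ infinite, simple, 2-generated sharply 2-transitive groups of characteristic $p$ and exponent $e$. No other finite exponent is possible in characteristic $p$. The groups have property (T), all their subgroups are finitely generated, and each of their infinite proper subgroups fixes a point. This strengthens a theorem of Amelio, whose non-split examples of bounded exponent require $p\equiv 3\pmod 4$ and are not finitely generated. The proof uses iterated geometric small cancellation. Elements of order 4 are controlled by a class function which selects the relations to be added.
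\end{abstract}

\maketitle

\section{Introduction}

An action of a group $G$ on a set with at least two points is \emph{sharply 2-transitive} if $G$ acts freely and transitively on the ordered pairs of distinct points. The basic example is the action of $\mathrm{AGL}(1,K)$ on a field $K$. A sharply 2-transitive group is \emph{split} if, like this example, it has a non-trivial abelian normal subgroup. All finite sharply 2-transitive groups split, and Zassenhaus classified them \cite{Zas}.

Suppose that the involutions of $G$ have fixed points. The action is then equivalent to the action by conjugation on the involutions, so point stabilizers are centralizers of involutions. The \emph{translations}, that is, the products of two distinct involutions, are all conjugate. Their order is an odd prime $p$ or is infinite, and the \emph{characteristic} is $p$ or $0$ accordingly. If involutions have no fixed points, the characteristic is $2$.

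Non-split groups were found in characteristic 2 by Rips, Segev and Tent \cite{RST}, and in characteristic 0 by Rips and Tent \cite{RT}. In characteristic 0, Andr\'e and Tent \cite{AT} obtained simple examples, and Andr\'e and Guirardel \cite{AG} obtained finitely generated simple examples with property (T). In characteristic 3 every sharply 2-transitive group splits \cite{Ker}, whereas Amelio, Andr\'e and Tent \cite{AAT} constructed non-split groups in every large characteristic. See \cite{Ten} for a recent survey.

The work closest to ours is that of Amelio \cite[Theorem 1.1]{Ame}. For large primes $p\equiv3\pmod 4$ and large odd $q_1,q_2$, he constructs non-split sharply 2-transitive groups of characteristic $p$ and exponent $\lcm(q_1,q_2,p,p-1)$. His method requires that there be no subgroup of order 4, and his groups are not finitely generated. This leaves two questions.

\begin{question}
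Are there non-split sharply 2-transitive groups of bounded exponent in characteristic $p\equiv1\pmod4$? Which exponents occur in a given characteristic?
\end{question}

\begin{question}
Can such groups be finitely generated? Can they be simple?
\end{question}

We answer both for all large $p$. We write $C_n$ for the cyclic group of order $n$. In $C_n\rtimes C_k$, a generator of $C_k$ acts by inversion.

\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary torsion-free hyperbolic group. There is an integer $n_0$ with the following property. Let $p\geq n_0$ be a prime, let $q_1,q_2\geq n_0$ be odd, and let $m$ be a power of $2$ divisible by the $2$-part of $p-1$. Then $\Gamma$ has $2^{\aleph_0}$ pairwise non-isomorphic quotients $\mathbf G$ such that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The group $\mathbf G$ is sharply 2-transitive of characteristic $p$ and has exponent $\lcm(q_1,q_2,p,p-1,m)$.
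\item It is infinite, simple and 2-generated. In particular, it is non-split.
\item Every infinite subgroup of $\mathbf G$ is finitely generated and is the centralizer of an element of order dividing $m$. In particular, every infinite proper subgroup fixes a point.
\item An element which lies in no copy of $\agl$ either fixes no point and lies in a copy of $C_{q_1}$, or fixes a point and lies in a copy of $C_{q_2}\times C_k$ with $k\geq2$ or of $C_{q_2}\rtimes C_k$ with $k\geq4$, where $k$ divides $m$. There are an element of order $q_1$ with no fixed point and an element of order $q_2$ with a fixed point, neither of which is a translation.
\end{enumerate}
\end{theorem}

The case $p\equiv3\pmod4$, $m=2$ contains \cite[Theorem 1.1]{Ame}. In that case the point stabilizers are the only infinite proper subgroups of $\mathbf G$. In all cases $\mathbf G$ is an infinite finitely generated group of finite exponent with a faithful 2-transitive action; compare the question from \cite{HO} discussed in \cite[Section 1]{Ame}. Letting the parameters vary determines all possible exponents.

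\begin{corollary}\label{spectrum}
For every large enough prime $p$ and every positive integer $e$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The integer $e$ is a multiple of $p(p-1)$.
\item Some sharply 2-transitive group of characteristic $p$ has exponent $e$.
\item There are $2^{\aleph_0}$ pairwise non-isomorphic infinite, simple, 2-generated sharply 2-transitive groups of characteristic $p$ and exponent $e$ with property (T).
\end{enumerate}
\end{corollary}

The congruence condition also disappears from \cite[Theorem 1.3]{Ame}.

\begin{corollary}\label{nonperiodic}
For every large enough prime $p$ and large enough odd $q_2$, there is a non-periodic non-split sharply 2-transitive group of characteristic $p$ whose point stabilizers have exponent dividing $\lcm(q_2,p,p-1)$ and contain an element of order $q_2$.
\end{corollary}

We do not compute $n_0$, and we prove nothing in small characteristic. Corollary \ref{spectrum} fails for $p=3$. For $p=5$ and $p=7$ it would give infinite 2-generated groups of exponents 20 and 42, far below the exponents for which such groups are known to exist.

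Our groups are limits of hyperbolic groups. We use the geometric small cancellation theory of Delzant and Gromov \cite{DG}, as developed by Coulon \cite{Cou14,Cou16,Cou21}, and our numerical estimates are adaptations of Coulon's. The plan of conjugating dihedral subgroups into a fixed affine group comes from \cite{RT,AAT,Ame}. Using small cancellation to force an element into a prescribed subgroup goes back to Olshanskii \cite{Ols91,Ols93}, and was applied to sharply 2-transitive groups in \cite{AG}. We add two ingredients.

The first deals with the obstacle described in \cite[Remark 6.9]{Ame}. Let $a,b,c$ be elements of order 4 with the same square, and let $n$ be odd. The relation $(ab)^n=1$ makes $a$ conjugate to $b^{-1}$. Adding $(bc)^n=(ca)^n=1$ makes $a$ conjugate to $a^{-1}$, and an odd power of the conjugating element cannot then be killed without killing $a^2$. However, one is free to impose $(ab^{-1})^n=1$ instead of $(ab)^n=1$. We make these choices coherently by means of a class function on the elements of 2-power order, and we show that this function passes to each quotient.

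The second gives finite generation and simplicity. For these we need relations which are not powers, and their small cancellation constants must be uniform along the whole sequence. We obtain them from paths which run through the cone points of the previous quotient and turn by a different angle at each of them. The same paths replace the HNN-extensions of earlier constructions.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} defines the class of actions used in the induction. Section \ref{sec:outline} derives the results above from three propositions. Sections \ref{sec:hyp} and \ref{sec:sc} contain the hyperbolic geometry and the small cancellation theory. The three propositions are proved in Sections \ref{sec:periodic}, \ref{sec:rigid} and \ref{sec:start}.

\section{Preliminaries}\label{sec:prelim}

We write $D_n$ for the dihedral group of order $2n$, and $\Cen_G$ and $N_G$ for centralizers and normalizers. A \emph{2-element} is an element whose order is a power of 2, possibly 1. A group is \emph{elementary} if it is finite or virtually infinite cyclic.

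Fix a prime $p\geq5$, odd integers $q_1,q_2\geq3$, and a power $m$ of 2 divisible by the 2-part of $p-1$. Our groups $G$ come with a distinguished subgroup $M\cong\agl$. We denote by $D\cong D_p$ the subgroup generated by the involutions of $M$, and by $P$ its subgroup of order $p$. The group $M$ acts sharply 2-transitively on the involutions of $D$.

\begin{definition}
A subgroup of $G$ is \emph{standard} if it is conjugate to $M$ or isomorphic to one of
\[
D_p,\qquad C_{q_1},\qquad C_{q_2}\times C_k\quad(k\geq2,\ k\mid m),\qquad C_{q_2}\rtimes C_k\quad(k\geq4,\ k\mid m).
\]
\end{definition}

\begin{remark}\label{standard}
In a standard subgroup, the Sylow subgroups and the abelian subgroups are cyclic, the derived subgroup is cyclic of odd order, the 2-subgroups have order dividing $m$, and any subgroup of order $p$ is normal. The groups in the last two families have a unique involution. Hence a standard subgroup containing two distinct involutions is conjugate to $M$ or isomorphic to $D_p$. The two involutions then generate a copy of $D_p$ whose centralizer in the standard subgroup is trivial.
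\end{remark}

\begin{definition}
The group $G$ is \emph{oriented} if the following hold.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Every finite subgroup lies in a standard subgroup.
\item\label{O2} Every non-trivial finite subgroup of odd order has finite normalizer.
\item\label{O3} There is a conjugation-invariant map $\theta$ from the set of 2-elements of $G$ to $\mathbb C^*$ which restricts to an injective homomorphism on every cyclic 2-subgroup.
\end{enumerate}
For each oriented group we fix such a map $\theta$.
\end{definition}

\begin{lemma}\label{dihedral}
Let $G$ be oriented. Then $N_G(P)=M$, and $G$ has trivial centre. If $D'\cong D_p$ is a subgroup not conjugate to $D$, and $P'$ is its subgroup of order $p$, then $N_G(P')=D'$. In particular $P'$ is not conjugate to $P$.
\end{lemma}

\begin{proof}
Both normalizers are finite and contain two distinct involutions. So each lies in a conjugate of $M$ or in a copy of $D_p$. This gives $N_G(P)=M$, and $M$ has trivial centre. Since $D$ is the only copy of $D_p$ in $M$, no conjugate of $M$ contains $D'$. Thus $N_G(P')=D'$.
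\end{proof}

\begin{lemma}\label{adapted}
Let $E$ be an infinite elementary subgroup of an oriented group. Then $E$ is the semidirect product of an infinite cyclic normal subgroup $\langle h\rangle$ and a cyclic group $A$ of order dividing $m$, in such a way that the retraction $E\to A$ preserves the value of $\theta$ on every 2-element. In particular, all elementary subgroups are metabelian.
\end{lemma}

\begin{proof}
Let $F$ be the maximal finite normal subgroup of $E$. Its elements have infinite centralizers, so $F$ is a 2-group by \ref{O2}. It is cyclic by \ref{O1} and central in $E$ by \ref{O3}. If $E/F\cong\mathbb Z$, then $E=\langle h\rangle\times F$ and we take $A=F$.

Otherwise $E=A*_FA_1$, where $A$ and $A_1$ have order $2|F|$ and are therefore cyclic. As $\theta(A)=\theta(A_1)$, we may choose generators $a\in A$ and $b\in A_1$ with $\theta(a)=\theta(b)$. Since $\theta$ is injective on $F$, we have $a^2=b^2$. Put $h=ab^{-1}$. Then $aha^{-1}=ba^{-1}=h^{-1}$, so $E=\langle h\rangle\rtimes A$. The retraction sends $b$ to $a$, and every 2-element of $E$ is conjugate into $A$ or $A_1$. The assertion about $\theta$ follows.
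\end{proof}

We call such a decomposition of $E$ \emph{adapted}. Put $n(E)=q_1$ if $E\cong\mathbb Z$, $n(E)=p$ if $E\cong D_\infty$, and $n(E)=q_2$ otherwise. Then $E/\langle h^{n(E)}\rangle$ has one of the four isomorphism types listed in the definition of standard subgroups.

Let $\delta_0,\delta_1,\Delta_0,\rho_0$ be the universal constants of the small cancellation theorem (Theorem \ref{sct}). We set
\begin{gather*}
\delta=\delta_1,\qquad \rho=\max\{\rho_0,10^6\delta,100\},\qquad\Lambda=\pi\sinh\rho,\qquad B=100\Lambda,\\
\lambda=\frac{\min\{\delta,\delta_0,\Delta_0\}}{1000B},\qquad T=\frac{10\Lambda}{\lambda},\qquad\kappa=\frac{\lambda\delta}{2\Lambda},\qquad r_1=4\kappa B,\qquad r_0=\kappa r_1.
\end{gather*}
None of these depends on $p,q_1,q_2,m$. Note that $\Lambda\geq10^4\rho$, $\lambda\leq10^{-3}$, $T\geq100B$ and $\kappa<1$.

We write $|y-y'|$ for distances and $Z^{+a}$ for the closed $a$-neighbourhood of a set $Z$. An action is \emph{geometric} if it is a proper cocompact action by isometries on a proper geodesic space. For such an action of $G$ on a hyperbolic space $X$, put $[g]^\infty=\lim_k|g^ky-y|/k$. The \emph{injectivity radius} is the infimum of $[g]^\infty$ over the elements of infinite order. Let $\Fix(S,d)$ be the set of points moved at most $d$ by every element of $S\subseteq G$. Following \cite{Cou21}, put
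\[
\cA(G,X,d)=\sup\{\diam\Fix(S,d):\ \langle S\rangle\text{ is non-elementary}\}.
\]

\begin{definition}
Let an oriented group $G$ act geometrically on a $\delta$-hyperbolic space $X$ with base point $o$. An element is \emph{short} if it moves $o$ at most $\delta$. The triple $(G,X,o)$ is in \emph{class $\cC$} if $\cA(G,X,100\delta)\leq B$ and the second derived subgroup $G''$ contains a non-trivial short element.
\end{definition}

By Lemma \ref{adapted}, the group $G$ is then non-elementary.

\begin{definition}
A \emph{contraction} between triples $(G,X,o)$ and $(\bar G,\bar X,\bar o)$ in $\cC$ is an epimorphism $g\mapsto\bar g$ which maps distinguished subgroup onto distinguished subgroup and has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} We have $|\bar g\bar o-\bar o|\leq\frac12|go-o|$ for all $g\in G$.
\item\label{C2} Every non-trivial element of the kernel has infinite order and moves $o$ more than $100\delta$.
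\item\label{C3} The image of a self-normalizing finite subgroup of odd order is self-normalizing.
\end{enumerate}
\end{definition}

A composition of contractions is a contraction.

\begin{definition}
Let $(G,X,o)\in\cC$. A \emph{rigid pair} $(w,F)$ consists of a cyclic 2-subgroup $F$ and an element $w\in\Cen_G(F)$ such that some geodesic $\sigma=[o,wo]$ has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The length of $\sigma$ is at least $2T$.
\item\label{R2} We have $\sigma\subseteq\Fix(F,20\delta)$.
\item\label{R3} If $g\in G$ maps a subsegment of $\sigma$ of length $20\rho$ into $\sigma^{+100\delta}$, then $g\in F$.
\end{enumerate}
\end{definition}

\section{Outline of the proofs}\label{sec:outline}

In this section we prove the results of the introduction, assuming the next three propositions. The first imposes torsion and produces rigid pairs. The second uses a rigid pair to impose a relation. The third starts the induction.

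\begin{proposition}\label{periodic}
For every $r>0$ there is an integer $n_1(r)$ with the following property. Suppose that $p,q_1,q_2\geq n_1(r)$ and that $(G,X,o)\in\cC$ has injectivity radius at least $r$. Then there is a contraction onto a triple $(\bar G,\bar X,\bar o)\in\cC$ of injectivity radius at least $r_1$ such that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Short elements of $G$ have images of finite order. If a maximal elementary subgroup of $G$ is infinite cyclic and contains a non-trivial short element, its image is a self-normalizing copy of $C_{q_1}$.
\item If $S\subseteq G$ consists of short elements and the image $L$ of $\langle S\rangle$ is non-elementary, then $\bar G$ has a rigid pair $(w,F)$ such that $w\in L$ and $L$ centralizes $F$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{rigid}
Let $(G,X,o)\in\cC$ have injectivity radius at least $r_1$, and let $(w,F)$ be a rigid pair. In each of the following cases there is a contraction, with the stated effect, onto a triple in $\cC$ of injectivity radius at least $r_0$.
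\begin{enumerate}[label=(\arabic*)]
\item Let $g$ be a short element centralizing $F$. The contraction kills $wg$.
\item Suppose that $F=1$, that $D_1\cong D_p$ is a subgroup not conjugate to $D$, and that all elements of $D\cup D_1$ are short. The contraction makes $D_1$ conjugate to $D$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{start}
Let $\Gamma$ be a non-elementary torsion-free hyperbolic group and let $1\neq c\in\Gamma''$. There is $r_\Gamma>0$, independent of $p,q_1,q_2,m$, such that $G_0=\Gamma*M*C_{mq_2}$ belongs to a triple in $\cC$ of injectivity radius at least $r_\Gamma$ in which $c$ is short.
\end{proposition}

\subsection{Simple sharply 2-transitive groups of bounded exponent}

\begin{proof}[Proof of Theorem \ref{main}]
As $\Gamma$ contains a non-abelian free group, we can choose $1\neq c\in\Gamma''$. Put $r=\min\{r_0,r_\Gamma\}$ and $n_0=\max\{5,n_1(r)\}$. Starting from Proposition \ref{start}, we build contractions $G_0\to G_1\to\cdots$ between triples of injectivity radius at least $r$. We use the same letter for an element and its images. The first map is given by Proposition \ref{periodic}.

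To \emph{prepare} a finite set means to apply Proposition \ref{periodic} until its elements are short, which is possible by \ref{C1}, and then to apply it once more. Fix a finite generating set $S_0$ of $G_0$ containing $M$. After preparing a set containing $S_0$ we obtain a rigid pair $(w,F)$ with $F$ central, so $F=1$ by Lemma \ref{dihedral}. Fix an involution $j\in M$ and a sequence $\omega\in\{0,1\}^{\mathbb N}$. There are three kinds of tasks.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Given a finite set $S\subseteq G_0$ and $g\in G_0$, prepare $S\cup\{g\}$. If $\langle S\rangle$ is now non-elementary, take a rigid pair $(w,F)$ for $S$ from Proposition \ref{periodic}(2). If moreover $g$ centralizes $F$, apply Proposition \ref{rigid}(1). This puts $g$ in $\langle S\rangle$.
\item\label{T2} Given $a,b\in G_0$ which currently generate a group $D_1\cong D_p$, prepare $S_0\cup D_1$. If $D_1$ is not now conjugate to $D$, apply Proposition \ref{rigid}(2). For other pairs $a,b$, do nothing.
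\item\label{T3} Given $i\in\mathbb N$, prepare $S_0$ and choose a rigid pair $(w,1)$. Then apply Proposition \ref{rigid}(1) with $g=j^{\omega_i}$.
\end{enumerate}
Arrange the tasks in a sequence, independent of $\omega$, in which each task of the first two kinds occurs infinitely often and those of the third kind occur once each, in order. Make all choices depend only on the terms of $\omega$ already used. Let $\mathbf G$ be the direct limit.

Any finitely many equations which hold in $\mathbf G$ hold in some $G_k$. By \ref{C2}, finite subgroups of $G_k$ embed in $\mathbf G$, and non-trivial elements which move a base point at most $100\delta$ survive in $\mathbf G$. Finite groups are finitely presented, so every finite subgroup of $\mathbf G$ is the image of a finite subgroup of some $G_k$. Thus $\mathbf G$ satisfies \ref{O1}. Also $N_{\mathbf G}(P)=M$, by Lemma \ref{dihedral}. Since $c$ survives, the image of $\Gamma$ is not metabelian, and hence is infinite.

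\emph{The exponent.} Every element is prepared at some point, so $\mathbf G$ is periodic. The maximal elementary subgroup of $G_0$ containing $c$ lies in $\Gamma$ and is infinite cyclic. By Proposition \ref{periodic}(1) and \ref{C3}, its image $R$ in $\mathbf G$ is a self-normalizing copy of $C_{q_1}$. So $\mathbf G$ contains $M$, $C_{mq_2}$ and $C_{q_1}$. Together with \ref{O1}, this gives the exponent in (1).

\emph{Sharp 2-transitivity.} Let $a\neq b$ be involutions of $\mathbf G$. They generate a finite group, which is a copy of $D_p$ by Remark \ref{standard}. Preimages of $a$ and $b$ generate a copy of $D_p$ in $G_k$ for all large $k$, so $\langle a,b\rangle$ is conjugate to $D$ by \ref{T2}. As $M$ is 2-transitive on the involutions of $D$, the group $\mathbf G$ is 2-transitive on its involutions. If $g$ centralizes $a$ and $b$, then $\langle a,b,g\rangle$ is finite, and $g=1$ by Remark \ref{standard}. Translations have order $p$. This proves (1).

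\emph{Elements.} Every copy of $D_p$ in $\mathbf G$ lies in a conjugate of $M$. If $g$ centralizes no involution, apply \ref{O1} to $\langle g\rangle$. If $g$ centralizes an involution $a$, apply it to $\langle g,a\rangle$. This gives the first assertion of (4). A generator of $R$ is neither centralized nor inverted by an involution. An element of order $q_2$ in $C_{mq_2}$ centralizes an involution, and is not a translation because $\Cen_{\mathbf G}(P)=P$. This proves (4).

\emph{Infinite subgroups.} Let $L\leq\mathbf G$ be infinite and generated by the image of a finite set $S\subseteq G_0$. Since $L$ is periodic, $\langle S\rangle$ is non-elementary in every $G_k$. Its centralizer in the hyperbolic group $G_k$ is therefore finite. This centralizer is a 2-group by \ref{O2}, hence cyclic of order dividing $m$. Every finite subset of $C=\Cen_{\mathbf G}(L)$ comes from one of these centralizers, so $C$ is also cyclic of order dividing $m$.

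We claim that $L=\Cen_{\mathbf G}(C)$. Let $g$ centralize $C$, and consider the rigid pair $(w,F)$ obtained when \ref{T1} is performed for $S$ and $g$. The image of $F$ lies in $C$, so for $f\in F$ the commutator $[g,f]$ is trivial in $\mathbf G$. At that stage it moves the base point at most $42\delta$, by \ref{R2}. Hence it is already trivial at that stage. The task therefore puts $g$ in $L$, which proves the claim.

Now let $L$ be any infinite subgroup. Finite subgroups of $\mathbf G$ have bounded order, so $L$ has an infinite finitely generated subgroup $L_0$. Choose it with $|\Cen_{\mathbf G}(L_0)|$ minimal. For $g\in L$ the groups $\langle L_0,g\rangle$ and $L_0$ have the same centralizer, so they are equal by the claim. Thus $L=L_0$, and (3) follows.

In particular, an infinite subgroup which centralizes no involution equals $\mathbf G$. This applies to the image of $\Gamma$, which contains $R$. It applies to any non-trivial normal subgroup, which is transitive on the infinite set of involutions. Finally it applies to $\langle P,g\rangle$ for $g\notin M$, which is infinite by Remark \ref{standard} because $P$ is not normal in it. So $\mathbf G$ is a quotient of $\Gamma$ satisfying (2).

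\emph{The number of groups.} Suppose that two sequences first differ at $i$. The two constructions agree up to the choice of $w$ in the $i$-th task \ref{T3}. In one limit $w=1$, and in the other $w=j\neq1$. Hence the kernels of $G_0\to\mathbf G$ are pairwise distinct. A finitely generated group has only countably many homomorphisms to a given countable group, so we obtain $2^{\aleph_0}$ isomorphism types.
\end{proof}

\subsection{Possible exponents and non-periodic examples}

\begin{proof}[Proof of Corollary \ref{spectrum}]
Let $\Gamma$ be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. It is hyperbolic and has property (T), which passes to quotients. Let $p\geq n_0$. If (a) holds, take $q_1=q_2$ to be the odd part of $e$ and $m$ to be its 2-part. Then $q_1\geq p$, and Theorem \ref{main} gives (c). Clearly (c) implies (b). In a sharply 2-transitive group of characteristic $p$, the normalizer of a copy of $D_p$ acts sharply 2-transitively on its $p$ involutions. So it is isomorphic to $\mathrm{Aut}(D_p)\cong\agl$, which has exponent $p(p-1)$. Thus (b) implies (a).
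\end{proof}

\begin{proof}[Proof of Corollary \ref{nonperiodic}]
We argue by compactness, as in \cite{Ame}. Let $m$ be the 2-part of $p-1$, and take a non-principal ultraproduct of groups from Theorem \ref{main} with $q_1\to\infty$. It is sharply 2-transitive of characteristic $p$ and has elements of infinite order. By (4), its point stabilizers are as required. Each factor is simple and non-abelian, so has two non-commuting translations. So does the ultraproduct, which is therefore non-split by \cite{Neu}.
\end{proof}

\section{Hyperbolic metric spaces and group actions}\label{sec:hyp}

\subsection{Hyperbolic metric spaces}
Put $\gro xyz=\frac12(|x-z|+|y-z|-|x-y|)$. A space is \emph{$\eps$-hyperbolic} if $\gro xzt\geq\min\{\gro xyt,\gro yzt\}-\eps$ for all $x,y,z,t$. A subset $Z$ is \emph{$\alpha$-quasi-convex} if $d(x,Z)\leq\gro z{z'}x+\alpha$ for all points $x$ and all $z,z'\in Z$. It is \emph{strongly quasi-convex} if it is $2\eps$-quasi-convex and its induced length metric exceeds the ambient metric by at most $8\eps$.

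Let $G$ act geometrically on an $\eps$-hyperbolic space $X$, where $\eps>0$. Every infinite subgroup contains an element of infinite order. Such an element $g$ has $[g]^\infty>0$ and fixes exactly two points of $\partial X$. The stabilizer $E(g)$ of this pair is the unique maximal elementary subgroup containing $g$. Let $Z(g)$ be the union of the geodesics joining the two points. We use the following standard facts; see \cite{CDP}, \cite[Section 2]{Cou14} or \cite[Section 4]{Ame}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Points of $[x,y]$ and $[x,z]$ at the same distance $t\leq\gro yzx$ from $x$ are at most $4\eps$ apart, and $d(x,[y,z])\leq\gro yzx+4\eps$. Each side of a geodesic quadrangle lies within $8\eps$ of the other three. So if the ends of a geodesic $\tau$ lie within $a$ of a geodesic $\gamma$, then $\tau\subseteq\gamma^{+(a+8\eps)}$, and the points of $\tau$ more than $a+8\eps$ from its ends lie in $\gamma^{+8\eps}$.
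\item\label{H2} For $g\in G$ we have $|gz-z|\leq\max\{|gy-y|,|gy'-y'|\}+2\gro y{y'}z+6\eps$.
\item\label{H3} If $F\leq G$ is finite, then $\Fix(F,11\eps)\neq\varnothing$.
\item\label{H4} If $Z$ is $\alpha$-quasi-convex and $a\geq\alpha$, then $Z^{+a}$ is $2\eps$-quasi-convex.
\item\label{H5} The set $Z(g)$ is closed and $20\eps$-quasi-convex, and $\langle g\rangle$ acts cocompactly on it. The element $g$ moves its points at most $[g]^\infty+200\eps$. Consequently, only finitely many conjugacy classes of elements of infinite order have $[g]^\infty$ below a given bound.
\end{enumerate}

\begin{lemma}\label{broken}
Let $y_0,\dots,y_k$ be points with $\gro{y_{i-1}}{y_{i+1}}{y_i}\leq a$ and $|y_i-y_{i+1}|\geq l>2a+3\eps$ for all relevant $i$. Then $\gro{y_0}{y_k}{y_i}\leq a+2\eps$ for all $i$, and $|y_0-y_k|\geq k(l-2a-2\eps)$.
\end{lemma}

\begin{proof}
If $\gro{y_0}{y_i}{y_{i-1}}\leq a+\eps$, then $\gro{y_0}{y_{i-1}}{y_i}\geq l-a-\eps>a+2\eps$, and hyperbolicity gives $\gro{y_0}{y_{i+1}}{y_i}\leq a+\eps$. By induction this holds for all $i$, which gives the distance bound. By symmetry $\gro{y_k}{y_{i+1}}{y_i}>a+2\eps$, and hyperbolicity gives the other bound.
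\end{proof}

\subsection{Invariants of the group action}
Suppose in addition that $G$ is oriented. In Coulon's terminology, the next lemma bounds the invariant $\nu$. Here the bound follows from \ref{O1} and \ref{O2}, so we will not need to track it through the quotients.

\begin{lemma}\label{nu}
Let $u,h\in G$ with $h$ of infinite order, and put $u_i=h^iuh^{-i}$. If $\langle u_0,u_1,u_2,u_3\rangle$ is elementary, then $u\in E(h)$.
\end{lemma}

\begin{proof}
Let $U=\langle u_0,u_1,u_2\rangle$. If $U$ is infinite, then $U$ and $hUh^{-1}$ have finite index in the same elementary group. So $h$ preserves the two limit points of $U$, and $U\leq E(h)$.

If $U$ is finite, its derived subgroup is cyclic of odd order. Hence $[u_0,u_1]$ and its $h$-conjugate $[u_1,u_2]$ generate the same subgroup, which is trivial by \ref{O2}. Thus $\langle u_0,u_1\rangle$ is abelian, hence cyclic, and $\langle u_0\rangle=\langle u_1\rangle$. So $u$ commutes with a non-trivial power of $h$.
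\end{proof}

The following is a version of the local-to-global estimate for $\cA$ in \cite{Cou21}.

\begin{lemma}\label{linear}
For all $d\geq0$ we have $\cA(G,X,d)\leq\cA(G,X,100\eps)+22d$.
\end{lemma}

\begin{proof}
Suppose that $\langle S\rangle$ is non-elementary and that $\gamma\colon[0,l]\to X$ is a geodesic from $y$ to $y'$, where $y,y'\in\Fix(S,d)$ and $l>\cA(G,X,100\eps)+22d$. For $s\in S$ put $t_s=l-|sy-y'|$, so that $|t_s|\leq d$. Applying \ref{H1} to the triangles $(sy,sy',y')$ and $(y,sy,y')$ gives
\begin{equation}\label{shift}
|s\gamma(t)-\gamma(t+t_s)|\leq8\eps\qquad\text{for }d\leq t\leq l-d.
\end{equation}
As $l-2d>\cA(G,X,100\eps)$, some $h\in S$ has $|t_h|>92\eps$. At $z=\gamma(l/2)$ we get $|hz-z|\geq84\eps$ and $\gro{h^{-1}z}{hz}z\leq16\eps$. So $h$ has infinite order by Lemma \ref{broken}.

Let $s\in S$ and $u=shs^{-1}h^{-1}$. For $0\leq i\leq3$, the element $h^iuh^{-i}$ is a word of length at most 10 with exponent sum zero in both $s$ and $h$. By \eqref{shift} it moves $\gamma(11d)$ and $\gamma(l-11d)$ at most $80\eps$. So these four elements generate an elementary group. By Lemma \ref{nu}, $u\in E(h)$. Then $shs^{-1}\in E(h)$, and so $s\in E(h)$. Thus $S\subseteq E(h)$, a contradiction.
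\end{proof}

\begin{lemma}\label{loxo}
Let $(G,X,o)\in\cC$, and let $S$ be a set of short elements with $\langle S\rangle$ non-elementary. Then $\langle S\rangle$ contains an element $u$ of infinite order with $[u]^\infty\leq4B$ and $d(o,Z(u))\leq2B$.
\end{lemma}

\begin{proof}
The orbit of $o$ under $\langle S\rangle$ is unbounded, so some $g\in\langle S\rangle$ has $3B\leq|go-o|\leq3B+\delta$. Suppose that $\gro{g^{-1}o}{sgo}o\geq B+10\delta$ for all $s\in S\cup\{1\}$. Then $\gro{go}{sgo}o\geq B+9\delta$ for all $s\in S$. Let $z\in[o,go]$ be at distance $B+\delta$ from $o$. Applying \ref{H1} to the triangles $(o,so,sgo)$ and $(o,sgo,go)$ gives $|sz-z|\leq9\delta$. This contradicts $\cA(G,X,100\delta)\leq B$.

So for some $s\in S\cup\{1\}$ the element $u=sg$ satisfies $\gro{u^{-1}o}{uo}o\leq B+11\delta$ and $3B-\delta\leq|uo-o|\leq4B$. By Lemma \ref{broken}, $u$ has infinite order and the geodesics $[u^{-i}o,u^io]$ pass within $2B$ of $o$. A subsequence of them converges to a geodesic contained in $Z(u)$.
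\end{proof}

\section{Small cancellation theory}\label{sec:sc}

\subsection{The small cancellation theorem}
Let a non-elementary group $G$ act geometrically on an $\eps$-hyperbolic space $X$. Let $\cQ$ be a $G$-invariant family, with finitely many orbits, of pairs $(H,Y)$, where $Y$ is closed and strongly quasi-convex and $H\leq\Stab(Y)$ acts cocompactly on $Y$. Let $K$ be the normal subgroup generated by the groups $H$, and let $\bar G=G/K$.

The cone over $Y$ is $Y\times[0,\rho]$ with $Y\times\{0\}$ collapsed to a point, its \emph{apex}. The distance $d$ between $(y,t)$ and $(y',t')$ is given by
\[
\cosh d=\cosh t\cosh t'-\sinh t\sinh t'\cos\min\{\pi,d_Y(y,y')/\sinh\rho\},
\]
where $d_Y$ is the length metric of $Y$. The \emph{cone-off} $\dot X$ is the length space obtained by attaching these cones to $X$ along the sets $Y\times\{\rho\}$. It has the following properties \cite[Sections 4 and 5]{Cou14}.
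\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The inclusion $X\to\dot X$ is 1-Lipschitz. Two points of $X$ at distance less than $2\rho$ in $\dot X$ are at distance less than $\Lambda$ in $X$.
\item\label{K2} The open ball of radius $\rho$ about an apex is its cone minus $Y$. The point $(y,t)$ is at distance $t$ from the apex and $\rho-t$ from $X$. Distinct apices are at least $2\rho$ apart.
\item\label{K3} Let $v$ be the apex over $Y$. If $g\in\Stab(v)$ moves every point of $Y$ at least $\Lambda$ in $X$, then $|gz-z|=2|z-v|$ whenever $|z-v|\leq\rho/3$.
\end{enumerate}
Put $\bar X=\dot X/K$. The distance between two of its points is the infimum of the distances between their preimages. Bars denote images in $\bar G$ and $\bar X$, and the images of apices are again called apices.

The next theorem is due to Delzant and Gromov \cite{DG} and, for general families $\cQ$, to Coulon \cite[Sections 3 and 6]{Cou14}. See also \cite[Section 4]{Cou21} and \cite[Theorem 5.8]{Ame}.

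\begin{theorem}\label{sct}
There are positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$, independent of $G$, $X$ and $\cQ$, with the following property. Suppose that $\eps\leq\delta_0$ and $\rho\geq\rho_0$. Suppose that $\diam(Y^{+5\eps}\cap Y'^{+5\eps})\leq\Delta_0$ for distinct pairs $(H,Y),(H',Y')\in\cQ$, and that the non-trivial elements of each $H$ move every point of $X$ at least $10\pi\sinh\rho$. Then the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The space $\bar X$ is $\delta_1$-hyperbolic and the action of $\bar G$ on it is geometric.
\item If $v$ is the apex of $(H,Y)$, then $K\cap\Stab(Y)=H$ and $\Stab(\bar v)=\Stab(Y)/H$.
\item If $z\in\dot X$ is at distance $t$ from the set of apices, every non-trivial element of $K$ moves $z$ at least $\min\{2t,\rho/5\}$.
\end{enumerate}
\end{theorem}

For the rest of this section let $(G,X,o)\in\cC$.

\begin{definition}
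A \emph{filling family} is a $G$-invariant family of pairs $(H,Z)$, with finitely many orbits, satisfying the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The set $Z\subseteq X$ is closed, unbounded and $50\rho$-quasi-convex. The group $H$ is normal of finite index in $E=\Stab(Z)$ and acts cocompactly on $Z$.
\item\label{F2} For distinct pairs, $\diam(Z^{+51\rho}\cap Z'^{+51\rho})\leq100B$.
\item\label{F3} Every non-trivial $h\in H$ has $[h]^\infty\geq T$.
\end{enumerate}
\end{definition}

Fix a filling family and put $Y=Z^{+(50\rho+2\delta)}$. This set is strongly quasi-convex. Indeed, it is $2\delta$-quasi-convex by \ref{H4}. Each of its points is joined within $Y$ to $Z^{+50\rho}$ by a path of length at most $2\delta$, and geodesics with ends in $Z^{+50\rho}$ lie in $Y$, again by \ref{H4}. By \ref{F2}, $\Stab(Y)=E$.

By the choice of $\lambda$ and $T$, Theorem \ref{sct} applies to the pairs $(H,Y)$ in the rescaled space $\lambda X$. From now on $\dot X$ and $\bar X$ are built from $\lambda X$, while $|\cdot|_X$ denotes the original metric of $X$. For $y,y'\in X$, \ref{K1} becomes
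\begin{equation}\label{compare}
|y-y'|_{\dot X}\leq\lambda|y-y'|_X,\qquad\text{and}\qquad|y-y'|_{\dot X}<2\rho\ \Longrightarrow\ |y-y'|_X<\Lambda/\lambda.
\end{equation}
Thus $G\to\bar G$ satisfies \ref{C1}. It satisfies \ref{C2} by Theorem \ref{sct}(3) and \ref{H3}.

\subsection{Lifting properties}
Call a point of $\dot X$ or $\bar X$ \emph{regular} if it is at least $\rho/10$ from every apex. Let $y\in\dot X$ be regular. Non-trivial elements of $K$ move $y$ at least $\rho/5$. So if $|\bar g\bar y-\bar y|<\rho/20$, exactly one preimage $g$ of $\bar g$ moves $y$ less than $\rho/10$, and it satisfies $|gy-y|=|\bar g\bar y-\bar y|$. We call it the \emph{lift of $\bar g$ at $y$}. Uniqueness has two consequences, valid whenever the lifts involved are defined. First, the lift of a product is the product of the lifts. Second, the lifts of an element at two points less than $\delta$ apart coincide.

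A \emph{lift} of a finite subgroup $\bar F\leq\bar G$ is a subgroup of $G$ which maps isomorphically onto $\bar F$. We define a bipartite graph $\cG(\bar F)$. Its vertices are the $K$-conjugacy classes $[F]$ of lifts of $\bar F$ and the apices of $\bar X$ fixed by $\bar F$. We join $[F]$ to $\bar v$ if $F$ fixes a preimage of $\bar v$. The group $N_{\bar G}(\bar F)$ acts on this graph. The stabilizer of an apex is finite, and the stabilizer of $[F]$ is the image of $N_G(F)$.

\begin{lemma}\label{graph}
The graph $\cG(\bar F)$ is non-empty and connected.
\end{lemma}

\begin{proof}
We attach one or two vertices to each point $\bar y$ of $W=\Fix(\bar F,17\delta)$. If $\bar y$ is regular, the lifts of the elements of $\bar F$ at a preimage $y$ form a lift $F$. We attach $[F]$, which does not depend on $y$. If $\bar y$ is within $\rho/2$ of an apex $\bar v$, then $\bar F$ moves $\bar v$ less than $2\rho$ and so fixes it. We attach $\bar v$. If both cases occur, then $F$ fixes the apex near $y$ for the same reason, so the two vertices are adjacent.

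Two points of $W$ less than $\delta$ apart have an attached vertex in common. Indeed, either both are regular, or both are within $\rho/2$ of the same apex. Moreover, every vertex is attached to a point of $\Fix(\bar F,11\delta)$. For an apex this is clear, and for $[F]$ we apply \ref{H3} to $F$ in $X$. Finally, $\Fix(\bar F,11\delta)$ is non-empty by \ref{H3}, and geodesics between its points lie in $W$ by \ref{H2}.
\end{proof}

\subsection{Invariants on the quotient space}

\begin{lemma}\label{Abar}
We have $\cA(\bar G,\bar X,100\delta)\leq B$.
\end{lemma}

\begin{proof}
Let $\bar y,\bar y'\in\Fix(\bar S,100\delta)$ with $|\bar y-\bar y'|>B$. By \ref{H2}, $[\bar y,\bar y']\subseteq\Fix(\bar S,106\delta)$. If this geodesic comes closer than $\rho-53\delta$ to an apex, then $\bar S$ fixes the apex and generates a finite group.

Otherwise all its points are regular. Subdivide it into steps shorter than $\delta$, and choose successive preimages of the subdivision points less than $\delta$ apart. The lifts of $\bar S$ at all these points agree. We obtain a set $S\subseteq G$ mapping onto $\bar S$, and points $y,y'\in\dot X$ more than $B$ apart which $S$ moves at most $100\delta$. By \ref{K2} there are $z,z'\in X$ within $53\delta$ of $y,y'$. By \eqref{compare}, $S$ moves $z$ and $z'$ at most $\Lambda/\lambda$ in $X$, and
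\[
|z-z'|_X\geq(B-106\delta)/\lambda>B+22\Lambda/\lambda.
\]
By Lemma \ref{linear}, $\langle S\rangle$ is elementary. Hence so is $\langle\bar S\rangle$.
\end{proof}

\begin{lemma}\label{inj}
Let $0<r\leq4B$. Suppose that every $g\in G$ with $[g]^\infty<r$ has an image of finite order. Then the injectivity radius of $\bar G$ on $\bar X$ is at least $\kappa r$.
\end{lemma}

\begin{proof}
Since $\Lambda/(\lambda r)\geq1$, there is an integer $k$ with $\Lambda/(\lambda r)<k\leq2\Lambda/(\lambda r)$. Suppose that $\bar g$ has infinite order and $[\bar g]^\infty<\kappa r$, so that $k[\bar g]^\infty\leq\delta$. By \ref{H5}, the elements $\bar g,\dots,\bar g^k$ move a point $\bar y\in Z(\bar g)$ at most $201\delta$. As $\bar g$ fixes no apex, \ref{K2} gives $z\in X$ with $|\bar y-\bar z|\leq101\delta$. These powers then move $\bar z$ at most $403\delta$. If $g$ is the lift of $\bar g$ at $z$, then $g^k$ is the lift of $\bar g^k$. By \eqref{compare}, $|g^kz-z|_X<\Lambda/\lambda<kr$. So $[g]^\infty<r$, a contradiction.
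\end{proof}

\subsection{Stability of class $\cC$}

\begin{proposition}\label{stable}
Suppose that the filling family is of one of the following types.
\begin{enumerate}[label=(\Roman*)]
\item Each $E$ is infinite elementary, and $H=\langle h^{n(E)}\rangle$ for an adapted decomposition of $E$.
\item Each $E$ has the form $\langle h\rangle\times A$, with $A$ a cyclic 2-group, and $H=\langle h\rangle$.
\item There is a single orbit, represented by a pair with $E=D*D'$, where $D'\cong D_p$ is not conjugate to $D$ in $G$. The group $H$ is the kernel of a retraction $E\to D$ which is injective on $D'$.
\end{enumerate}
Then $(\bar G,\bar X,\bar o)\in\cC$, and $G\to\bar G$ is a contraction.
\end{proposition}

\begin{proof}
We have checked \ref{C1} and \ref{C2}. They show that finite subgroups embed and that $\bar G''$ contains a non-trivial short element. By Theorem \ref{sct} and Lemma \ref{Abar}, it remains to prove \ref{O1}, \ref{O2}, \ref{O3} and \ref{C3}.

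\emph{Condition \ref{O1}.} By Lemma \ref{graph}, a finite subgroup of $\bar G$ has a lift or fixes an apex. Images of standard subgroups are standard. In type (I) the apex stabilizers are standard, and in the other types they are images of finite subgroups.

\emph{Condition \ref{O2}.} Let $\bar F\neq1$ be finite of odd order. In types (I) and (II), no group $E$ contains a non-trivial element of odd order. So $\cG(\bar F)$ has no edges, and is a single vertex. The same holds in type (III) if $\bar F$ fixes no apex. The stabilizer $N_{\bar G}(\bar F)$ of this vertex is finite, by \ref{O2} for $G$.

In the remaining case we are in type (III), and we may assume that $\bar F=\bar P$. Let $P'$ be the subgroup of order $p$ in $D'$. By Lemma \ref{dihedral}, $P'$ is not conjugate to $P$, and $N_G(P')=D'$. Say that a class of lifts is of the first or second kind if its members are conjugate in $G$ to $P$ or to $P'$, respectively. Since $E=HD=HD'$, every subgroup of order $p$ in $E$ is $H$-conjugate to $P$ or to $P'$. Hence each apex in $\cG(\bar P)$ has exactly two neighbours, one of each kind.

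If $g^{-1}P'g\leq E$, then $g^{-1}P'g$ is $E$-conjugate to $P'$, so $g\in N_G(P')E=E$. Thus $P'$ fixes only one apex of $\dot X$, and vertices of the second kind have only one neighbour. By connectedness, $[P]$ is the only vertex of the first kind. So $N_{\bar G}(\bar P)$ fixes $[P]$ and is finite.

\emph{Condition \ref{O3}.} Let $\bar x$ be a 2-element. Then $\langle\bar x\rangle$ has a lift. Indeed, if it fixes an apex, then by Sylow's theorem it is conjugate into the image of $A$ or of $D$. Label each vertex $[F]$ of $\cG(\langle\bar x\rangle)$ by $\theta(x)$, where $x$ is the preimage of $\bar x$ in $F$.

Consider two vertices adjacent to the same apex. After conjugation by elements of $K$, the corresponding elements $x,x'$ lie in the same group $E$. Then $x^{-1}x'\in K\cap E=H$. In types (I) and (II), $x$ and $x'$ have the same image under the retraction $E\to A$, which preserves $\theta$. In type (III) they are both trivial or both involutions, and $\theta$ is $-1$ on every involution. So $\theta(x)=\theta(x')$ in all cases.

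By Lemma \ref{graph}, all the labels are equal. Let $\bar\theta(\bar x)$ be their common value. The map $\bar\theta$ is invariant under conjugation. On a cyclic 2-subgroup it can be computed in a single lift, so it is an injective homomorphism there.

\emph{Condition \ref{C3}.} Let $R\leq G$ be self-normalizing and finite of odd order. It is non-trivial, and in type (III) it is not conjugate to $P$ or $P'$. So it lies in no group $E$. Hence $[R]$ is the only vertex of $\cG(\bar R)$, and $N_{\bar G}(\bar R)=\bar R$.
\end{proof}

\section{Proof of Proposition \ref{periodic}}\label{sec:periodic}

Put $N=\lceil2T/\rho\rceil$ and $n_1(r)=\lceil16NB/r\rceil$. Then $nr/4\geq T$ for all $n\geq n_1(r)$.

\subsection{The quotient}
Consider the subgroups $E=E(u)$, where $u$ has infinite order and $[u]^\infty\leq4B$. By \ref{H5} they form finitely many conjugacy classes. Choose an adapted decomposition for one group in each class, and put $H=\langle h^{n(E)}\rangle$ and $Z=Z(u)$. Take all translates of these pairs. Since $H$ is normal in $E=\Stab(Z)$, distinct pairs have distinct groups $E$.

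Conditions \ref{F1} and \ref{F3} follow from \ref{H5} and the choice of $n_1(r)$. If $E(u)\neq E(u')$, then $\langle u,u'\rangle$ is non-elementary. Both elements move the points of $Z(u)^{+51\rho}\cap Z(u')^{+51\rho}$ at most $4B+200\delta+102\rho\leq4.1B$. By Lemma \ref{linear} this intersection has diameter at most $100B$, which is \ref{F2}.

So we have a filling family of type (I), and Proposition \ref{stable} gives a contraction. Every $g$ with $[g]^\infty\leq4B$ has an image of finite order. By Lemma \ref{inj}, the new injectivity radius is at least $r_1$.

Let $v$ be an apex of $\bar X$. Its stabilizer has a unique maximal subgroup $R_v$ of odd order, the image of $\langle h\rangle$. We saw in the proof of \ref{O2} that $\cG(\bar F)$ is a single vertex for $1\neq\bar F\leq R_v$. Therefore
\begin{equation}\label{free}
\text{a non-trivial element of $R_v$ fixes no apex other than $v$.}
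\end{equation}
In particular $N_{\bar G}(R_v)=\Stab(v)$. This proves part (1).

Let $F_v$ be the largest normal 2-subgroup of $\Stab(v)$; it is cyclic. If $1\neq x\in R_v$, then the centralizer of $x$ in $\Stab(v)$ is $R_v\times F_v$, and the conjugates of $x$ in $\Stab(v)$ lie in $\{x,x^{-1}\}$.

\subsection{Construction of a rigid pair}
Let $S$ and $L$ be as in part (2). Then $\langle S\rangle$ is non-elementary, and Lemma \ref{loxo} provides $u\in\langle S\rangle$. Let $v\in\bar X$ be the apex associated with $E=E(u)$, let $\langle h\rangle$ and $A$ be the factors of its adapted decomposition, and let $n=n(E)$. By \eqref{compare}, $|\bar o-v|\leq\rho+2\lambda B\leq\rho+\delta$. From now on we write $o$ for $\bar o$ and $S$ for its image.

\smallskip
\emph{Step 1: many rotations with large angle.}
We have $u=h^la$, where $l\neq0$ and $a\in A$ commutes with $h$. Thus $|l|\leq4B/r$. Also $\bar h^l\in L$, since it is the odd part of $\bar u$. As $n/4\geq N|l|$, we can choose distinct multiples $k_1,\dots,k_N$ of $l$ in $[n/4,n/2]$. The elements $x_i=\bar h^{k_i}$ are non-trivial, lie in $L\cap R_v$, and satisfy $x_i\neq x_j^{\pm1}$ for $i\neq j$. We claim that
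\begin{equation}\label{angle}
\gro y{x_iy}v\leq3\delta\qquad\text{for all }y\in\bar X.
\end{equation}
Let $z\in\dot X$ be at distance $3\delta$ from the apex fixed by $E$. The preimages of $x_i$ in $E$ form the coset $h^{k_i}H$, and they move every point of $X$ at least $nr/4\geq T$. By \ref{K3} they move $z$ exactly $6\delta$. The other preimages move $z$ at least $2\rho-6\delta$. So $x_i$ moves every point at distance $3\delta$ from $v$ by $6\delta$. If \eqref{angle} failed, \ref{H1} would give such a point moved at most $4\delta$. This proves the claim.

\smallskip
\emph{Step 2: the group $F$.}
Since $L$ is infinite, some $s\in S$ moves $v$. Among these choose $s$ with $F=F_v\cap F_{sv}$ minimal. The subgroups of $F_v$ form a chain, so $F\leq F_{s'v}$ for every $s'\in S$. Then $F$ and $s'Fs'^{-1}$ are subgroups of the same order in the cyclic group $F_{s'v}$, and are equal. So $L$ normalizes $F$, and centralizes it by \ref{O3}.

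We have $|o-sv|\leq\rho+2\delta$. Hence $2\rho\leq|v-sv|\leq2\rho+3\delta$ and $\gro v{sv}o\leq3\delta/2$. By \ref{H2}, $F$ moves $o$ at most $9\delta$.

\smallskip
\emph{Step 3: the path.}
Put $v_0=v$ and $v_1=sv$. For $0<i<N$, choose $g_i\in L$ with $v_i=g_iv$, and set
\[
y_i=g_ix_ig_i^{-1}\in L\cap R_{v_i},\qquad v_{i+1}=y_iv_{i-1}.
\]
Each set $\{v_i,v_{i+1}\}$ is an $L$-translate of $\{v,sv\}$. So $F_{v_i}\cap F_{v_{i+1}}=F$ and $|v_i-v_{i+1}|\leq2\rho+3\delta$. By \eqref{angle} and Lemma \ref{broken}, we have $|v_i-v_j|\geq|i-j|(2\rho-8\delta)$, and every $v_i$ is within $9\delta$ of $[v_0,v_N]$. It follows that every point of $[v_0,v_N]$ is within $\rho+20\delta$ of some $v_i$.

Choose $w\in L$ with $wv=v_N$, and let $\sigma=[o,wo]$. Its ends are within $\rho+\delta$ of $v_0$ and $v_N$. So its length is at least $N\rho\geq2T$, which is \ref{R1}. As $F$ moves both ends at most $9\delta$, \ref{H2} gives \ref{R2}. By \ref{H1}, each $v_i$ with $0<i<N$ is within $17\delta$ of $\sigma$, and each point of $\sigma$ is within $\rho+28\delta$ of some $v_i$. In particular, any apex within $\rho/2$ of $\sigma$ is one of the $v_i$.

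\smallskip
\emph{Step 4: rigidity.}
Let $\tau\subseteq\sigma$ be a subsegment of length $20\rho$, and let $g\in\bar G$ satisfy $g\tau\subseteq\sigma^{+100\delta}$. Choose $v_i$ within $\rho+28\delta$ of the midpoint of $\tau$. Then $4\leq i\leq N-4$, and $v_{i-1},v_i,v_{i+1},v_{i+2}$ lie within $17\delta$ of $\tau$. Their images under $g$ are apices within $117\delta$ of $\sigma$. By Step 3, these images are four consecutive terms of the sequence $(v_j)$, possibly in reverse order.

Write $gv_i=v_j$. The element $gy_ig^{-1}\in R_{v_j}$ sends $gv_{i-1}$ to $gv_{i+1}$. So does $y_j$ if the order is preserved, and so does $y_j^{-1}$ if it is reversed. By \eqref{free}, $gy_ig^{-1}=y_j^{\pm1}$, with the corresponding sign. Thus $g_j^{-1}gg_i\in\Stab(v)$ conjugates $x_i$ to $x_j^{\pm1}$, which forces $j=i$. In the same way $gv_{i+1}=v_{i+1}$. So the order is preserved, and $g$ commutes with $y_i$ and $y_{i+1}$.

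It follows that $g$ lies in both $R_{v_i}\times F_{v_i}$ and $R_{v_{i+1}}\times F_{v_{i+1}}$. Its odd part is trivial by \eqref{free}. Hence $g\in F_{v_i}\cap F_{v_{i+1}}=F$. This is \ref{R3}, and Proposition \ref{periodic} is proved. \qed

\section{Proof of Proposition \ref{rigid}}\label{sec:rigid}

We construct a filling family of type (II) in case (1), and of type (III) in case (2). Let $\sigma=[o,wo]$ be the geodesic of the rigid pair.

In case (1), let $E_0=\langle t\rangle$ be infinite cyclic, and map it to $G$ by $t\mapsto wg$. Let $\cT$ be the line with vertices $t^i$ and base edge $\{1,t\}$. Put $f(t^i)=(wg)^io$.

In case (2), let $D'=wD_1w^{-1}$. Let $E_0$ be the abstract free product $D*D'$, with its natural map to $G$. Let $\cT$ be its Bass--Serre tree, with base edge $\{D,D'\}$. For each vertex choose a point $f(eD)\in eDo$ or $f(eD')\in eD'wo$.

In both cases $E_0$ acts freely and transitively on the edges of $\cT$, and $|f(eu)-ef(u)|\leq\delta$ for all $e\in E_0$ and all vertices $u$. To the $e$-translate of the base edge we associate the segment $e\sigma$. Its ends are within $\delta$ of the images under $f$ of the ends of the edge.

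\smallskip
\emph{Step 1: the tree embeds.}
Let $u',u''$ be distinct neighbours of a vertex $u$, and let $e\sigma,e'\sigma$ be the segments of the two edges. The image of $e^{-1}e'$ in $G$ is $(wg)^{\pm1}$ in case (1), and a non-trivial element of $D$ or $D'$ in case (2). It is not in $F$: in case (1) this follows from \ref{R1} and \ref{R2}. If $\gro{f(u')}{f(u'')}{f(u)}>21\rho$, then by \ref{H1} a subsegment of $e'\sigma$ of length $20\rho$ lies within $22\delta$ of $e\sigma$. This contradicts \ref{R3}. So Lemma \ref{broken} applies with $a=21\rho$ along every reduced path of $\cT$. In particular
\begin{equation}\label{tree}
|f(u)-f(u')|\geq T\,d_{\cT}(u,u')\qquad\text{for all vertices }u,u'.
\end{equation}
An element of the kernel of $E_0\to G$ therefore fixes every vertex, and is trivial. We regard $E_0$ as a subgroup of $G$.

Put $E=E_0\times F$ and $Z=E\sigma$. The set $Z$ is closed and unbounded, and lies within $20\delta$ of $E_0\sigma$ by \ref{R2}. In case (1) let $H=E_0$. In case (2) let $H$ be the kernel of a retraction $E\to D$ which is injective on $D'$. Then $H$ is normal of finite index in $E$, and acts freely on $\cT$. So \ref{F3} follows from \eqref{tree}.

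\smallskip
\emph{Step 2: quasi-convexity.}
Let $y,y'\in Z^{+51\rho}$. They are within $52\rho$ of the segments of two edges. Take a reduced path $u_0,\dots,u_k$ containing these edges, and let $\gamma=[f(u_0),f(u_k)]$. By Lemma \ref{broken}, there are points $z_i\in\gamma$ within $21\rho+6\delta$ of $f(u_i)$, where $z_0,z_k$ are the ends of $\gamma$. By \eqref{tree}, they are pairwise more than $T/2$ apart. The subsegments $[z_{i-1},z_i]$ cover $\gamma$, and each is at Hausdorff distance at most $22\rho$ from the segment of the corresponding edge. Hence $[y,y']\subseteq\gamma^{+75\rho}$.

If $y,y'\in Z$, we can choose the two segments within $20\delta$ of them. Then $[y,y']\subseteq\gamma^{+23\rho}\subseteq Z^{+45\rho}$. So $Z$ is $50\rho$-quasi-convex.

\smallskip
\emph{Step 3: overlaps.}
We first show the following, for $y,y'\in Z^{+51\rho}$.
\begin{itemize}
\item[$(*)$] Every subsegment $\tau$ of $[y,y']$ of length $l\in[10^3\rho,10^4\rho]$ contains a subsegment of length $l/2-300\rho$ lying within $100\rho$ of a single segment $e\sigma$, with $e\in E_0$.
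\end{itemize}
The ends of $\tau$ are within $75\rho$ of two points of $\gamma$. These bound a subsegment of $\gamma$ of length between $l-150\rho$ and $T/2$, which contains at most one $z_i$. So it contains a subsegment $[b,b']$ of length at least $l/2-75\rho$ inside a single $[z_{i-1},z_i]$. The points $b,b'$ are within $76\rho$ of $\tau$ and within $22\rho$ of one segment $e\sigma$. Their nearest points on $\tau$ are thus at least $l/2-227\rho$ apart and within $98\rho$ of $e\sigma$. Now $(*)$ follows from \ref{H1}.

Let $x\in G$, and suppose that $Z^{+51\rho}\cap xZ^{+51\rho}$ contains two points at least $10^4\rho$ apart. Apply $(*)$ first to $Z$ and then to $xZ$. We obtain a geodesic of length $2000\rho$ within $100\rho$ of both $e\sigma$ and $xe'\sigma$, for some $e,e'\in E_0$. Hence $xe'\sigma$ has a subsegment of length at least $1800\rho$ whose ends are within $200\rho$ of $e\sigma$. By \ref{H1}, its middle part of length $20\rho$ is within $8\delta$ of $e\sigma$. By \ref{R3}, $e^{-1}xe'\in F$, and so $x\in E$.

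This shows that $\Stab(Z)=E$ and that the translates of $(H,Z)$ satisfy \ref{F1} and \ref{F2}. They form a filling family of type (II) or (III). Proposition \ref{stable} gives a contraction, and Lemma \ref{inj} gives injectivity radius at least $\kappa r_1=r_0$. In case (1) the contraction kills $wg$. In case (2) it identifies $wD_1w^{-1}$ with $D$. \qed

\section{Proof of Proposition \ref{start}}\label{sec:start}

Write $C=C_{mq_2}$. A non-trivial finite subgroup of $G_0=\Gamma*M*C$ lies, together with its normalizer, in a conjugate of $M$ or of $C$. This gives \ref{O1} and \ref{O2}. For \ref{O3}, restrict a homomorphism $G_0\to\mathbb C^*$ which is injective on $C$ and has kernel $P$ on $M$. So $G_0$ is oriented.

Fix a finite generating set of $\Gamma$. Let $X$ be the graph with vertex set $G_0\sqcup G_0/M\sqcup G_0/C$ in which each $g\in G_0$ is joined to $gM$, to $gC$, and to $gs$ for every generator $s$ of $\Gamma$. Call the edges of the first two kinds \emph{bridges}. Each bridge separates $X$ and has trivial stabilizer. The other edges form disjoint convex copies of the Cayley graph of $\Gamma$, and collapsing these copies gives a tree. So the action is geometric, and $X$ is $\eps$-hyperbolic for some $\eps\geq1$ depending only on $\Gamma$.

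An element of infinite order is either conjugate into $\Gamma$ or acts hyperbolically on this tree. In the second case $[g]^\infty\geq1$. By \ref{H5} applied to $\Gamma$, the injectivity radius therefore has a positive lower bound depending only on $\Gamma$.

We claim that there is an integer $k$, depending only on $\Gamma$, such that at most $k$ elements $g$ move every point of a given geodesic $\tau$ of length $10^4\eps$ at most $200\eps$. Suppose first that the middle third of $\tau$ contains a bridge $b$. Then $b$ separates the ends of $g\tau$, so $g^{-1}b\subseteq\tau$. This leaves at most $10^4\eps$ possibilities for $g$. Otherwise $\tau$ contains vertices $y,y'$ more than $1000\eps$ apart in one copy of the Cayley graph. The element $g$ preserves this copy, since otherwise $[y,gy]$ and $[y',gy']$ would share a bridge. So the number of possibilities is at most the size of a ball of radius $200\eps$ in $\Gamma$. This proves the claim.

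Put $B_\Gamma=(200k+2\cdot10^4)\eps$. We show that $\cA(G_0,X,100\eps)\leq B_\Gamma$. Let $\gamma$ be a geodesic longer than $B_\Gamma$ with ends in $\Fix(S,100\eps)$, and let $\tau$ be its middle subsegment of length $10^4\eps$. A non-trivial element of finite order fixes a vertex $z$ and moves each point $y$ by $2|y-z|$. So every non-trivial $h\in S$ has infinite order. Fix such an $h$. For $0\leq i\leq k$ we have $h^i\tau\subseteq\gamma^{+8\eps}$ by \ref{H1}. By \ref{H2}, for $s\in S$ the elements $h^{-i}sh^i$ move the points of $\tau$ at most $122\eps$. Two of them coincide, so $s\in E(h)$. Thus $\langle S\rangle$ is elementary, as required.

Let $o$ be the vertex $1$. Choose $\mu>0$, depending only on $\Gamma$ and $c$, such that $\mu\eps$, $\mu B_\Gamma$ and $\mu|co-o|$ are at most $\delta$. Then $\mu X$ is $\delta$-hyperbolic and $c$ is short. Lemma \ref{linear}, applied with hyperbolicity constant $\mu\eps$, gives
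\[
\cA(G_0,\mu X,100\delta)\leq\mu B_\Gamma+2200\delta\leq B.
\]
So $(G_0,\mu X,o)\in\cC$, and its injectivity radius has a positive lower bound independent of $p,q_1,q_2,m$. \qed

\end{document}
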